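# THE FLORY FREE ENERGY OF A PLANAR POLYMER

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The free energy of a self-avoiding chain of $N$ monomers on the honeycomb lattice is determined as a function of its square radius of gyration $Q$. Up to a factor $N^{o(1)}$, it equals $Q^2/N^3+N^3/Q^2$ over the whole range from the compact globule to the rod. This is the square of the Flory free energy divided by $N$. For a solution of chains at low monomer concentration $c$, the osmotic pressure is shown to be $c^{o(1)}(c/N+c^3)$, uniformly in $N$. This is the two-dimensional des Cloizeaux law, together with its crossover to the dilute regime. The density exponent $1/2$ of a supercritical chain is also obtained. The proofs start from recent theorems on the typical size of a chain and use no scaling hypothesis. Their main ingredient is a bound on the weight of mutually avoiding chains crowded into a small area.

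## I. INTRODUCTION

A chain of $N$ monomers in a good solvent has a radius of gyration of order $N^\nu$. Flory$^{(1,2)}$ estimated $\nu$ by assigning to a chain of square radius $Q=R^2$ an elastic and a repulsive energy:

$$F_{\rm Flory}={Q\over N}+{N^2\over Q^{d/2}}\tag{1}$$

The minimum gives $\nu=3/(d+2)$. Orland$^{(3)}$ obtained (1), with prefactors and a logarithmic term, as the first order of a cumulant expansion of the partition function at fixed $Q$, and extended the calculation to solutions. The higher orders diverge with $N$, so the expansion leaves the true dependence on $Q$ undetermined.

Scaling arguments predict a different function. Stretched chains were treated by Fisher and by Pincus$^{(4)}$, and des Cloizeaux$^{(5)}$ found the osmotic pressure $\Pi\sim c^{\nu d/(\nu d-1)}$ of a semi-dilute solution. Lhuillier$^{(6)}$ proposed the corresponding replacement for (1):

$$F\sim\left({R\over N^\nu}\right)^{1/(1-\nu)}+\left({N^\nu\over R}\right)^{d/(\nu d-1)}\tag{2}$$

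In two dimensions, Nienhuis$^{(7)}$ predicted $\nu=3/4$ and the connective constant of the honeycomb lattice. Duminil-Copin and Smirnov$^{(8)}$ proved the second prediction. Preprints released by OpenAI in 2026$^{(9,10,11)}$ prove that the radius is $N^{3/4+o(1)}$ on this lattice, and that deviations from this exponent are rarer than any power of $N$. They also give the Pincus law for an infinite chain under a small force. To our knowledge, neither the compression exponent in (2) nor the des Cloizeaux law has been proved.

In this paper we prove, for the honeycomb lattice, that

$$F=N^{o(1)}\left({Q^2\over N^3}+{N^3\over Q^2}\right),\qquad \Pi=c^{o(1)}\left({c\over N}+c^3\right)\tag{3}$$

with the temperature set to 1. The precise statements are (11) and (16). We also find, in (21), how the density of a supercritical chain vanishes at the critical point. Such chains were known to be space filling$^{(12)}$.

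The stretching term in (3) is a short consequence of refs. (9,10). The other results require a cost which is extensive in the number of overlapping pieces of chain. This cost is derived in section III and in the appendix.

## II. THE MODEL

The sites of the honeycomb lattice are the centers of the triangles in a tiling by unit equilateral triangles, with one family of sides horizontal. All walks are self-avoiding. A walk $\gamma$ visiting $|\gamma|$ sites, called monomers, has *weight* $x_c^{|\gamma|}$, where $x_c=(2+\sqrt2)^{-1/2}$ is the inverse of the connective constant$^{(8)}$. The weight of a family is the sum of the weights of its members.

We write $P_N$ for the uniform law on walks of $N$ monomers from a given site, and $R_g$ for the radius of gyration. The letters $a$ and $C$ denote small and large positive constants. A quantity is *negligible* in $n$ if it is $O(n^{-A})$ for every $A$.

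A *port* is the midpoint of a side of a triangle. Paths may be completed by half-edges so as to begin and end at ports, which carry no weight. A *bridge* of height $h$ goes from a port on a horizontal line of the tiling to a port $h$ lines higher, staying strictly between these two lines. An *arch* in the same strip returns to the initial line. From a fixed port, the total weights of bridges and arches are denoted by $B_h$ and ${\cal A}_h$, with $B_0=1$. A bridge is *irreducible* if it crosses no intermediate line exactly once.

We use the following four known results.

i) *Total weight* (ref. (10), section 3). There is $\kappa$ such that, for $n\ge2$, the walks from a given site with at most $n$ monomers have weight at most $n^\kappa$. By submultiplicativity, those with exactly $n$ monomers have weight at least $x_c$.

ii) *Typical shape* (ref. (10), main theorem). Let $D$ be the diameter of a walk of $n$ monomers, and ${\cal C}(\ell)$ the least number of discs of radius $\ell$ which cover it. Call the walk $\delta$-*regular* if

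$$n^{3/4-\delta}\le D\le n^{3/4+\delta},\qquad n^{-\delta}\le{{\cal C}(\ell)\over1+n\ell^{-4/3}}\le n^\delta\quad(1\le\ell\le n-1)\tag{4}$$

For each $\delta>0$, irregular walks have negligible probability. By i), they also have negligible weight.

iii) *Strips* (ref. (9), Theorem 1.1). The sequence $B_h$ is nonincreasing, and for $h\ge1$

$$\cos(3\pi/8)\,{\cal A}_h+B_h=1,\qquad ah^{-1/4}\le B_h\le Ch^{-1/4}\tag{5}$$

iv) *Irreducible bridges* (ref. (11), section 2, following Kesten$^{(13)}$). Their weights form a probability law $p$. For small $\lambda$ and large $r$, their height $H$ and diameter $D$ satisfy

$$1-\langle e^{-\lambda H}\rangle_p\ge a\lambda^{3/4},\qquad p(D>r)\le Cr^{-3/4}\tag{6}$$

When a walk is cut into consecutive pieces, its weight is the product of their weights. Dropping avoidance constraints between the pieces gives an upper bound. We use this repeatedly.

## III. CROWDED BLOCKS

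A walk of $n$ monomers spreads over an area of about $n^{3/2}$. We prove in the appendix that it cannot be kept in a prescribed set of much smaller area, whatever the shape of that set.

*Trapping estimate.* For each $\epsilon>0$,

$$\sum_{\gamma\subset S,\ |\gamma|=n}x_c^n\quad\hbox{is negligible in }n\qquad\hbox{if }|S|\le n^{3/2-\epsilon}\tag{7}$$

Here the walks start at a given site, and the bound is uniform in that site and in the set of sites $S$.

Planarity turns (7) into an extensive bound. Call a walk of $m$ monomers a *block*.

*Crowding estimate.* Let $0<\epsilon<1$, $A>0$ and $m\ge m_0(\epsilon,A)$. Let $v_1,\dots,v_K$ be distinct sites, and let $\Lambda$ contain all sites within distance $m^{3/4+\epsilon}$ of any of them. Then the weight $W$ of $K$-tuples of disjoint blocks starting at $v_1,\dots,v_K$ satisfies

$$W\le m^{-AK}\qquad\hbox{if }|\Lambda|\le Km^{3/2-\epsilon}\tag{8}$$

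To prove this, put $\delta=\epsilon/10$ and $w=\lceil m^{3/4-\epsilon/3}\rceil$. The tuples with more than $K/2$ irregular blocks weigh at most $2^Km^{\kappa K}m^{-A'K/2}$, where $A'$ is as large as we wish. We may therefore suppose that there are $K'\ge K/2$ regular blocks.

Assign every site of the lattice to the nearest regular block in graph distance, breaking ties by the smallest label. A shortest path from a site to its block stays in the cell of that block, so the cells are connected. Their adjacency graph is therefore planar, and its mean degree is at most 6.

Call a monomer of a regular block *exposed* if all other regular blocks are at graph distance more than $2w$ from it. The graph ball of radius $w$ around an exposed monomer has at least $w^2$ sites. It lies in $\Lambda$ and in the cell of its own block. Hence at most $|\Lambda|/w^2\le Km^{-\epsilon/3}\le K'/4$ blocks have an exposed monomer.

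A monomer which is not exposed is within distance $2w$ of a block whose cell is *adjacent* to its own. To see this, follow a path of length at most $2w$ to another regular block, and let $u$ be its first site outside the initial cell. The block to which $u$ is assigned is at least as close to $u$ as the end of the path is.

At most $K'/2$ cells have degree 12 or more. So at least $K'/4$ blocks have degree at most 11 and no exposed monomer. Among these we can select at least $K'/48\ge K/96$ which are pairwise nonadjacent. Each selected block lies in the $2w$-neighbourhood of at most 11 regular blocks, none of which is selected. By (4), the number of sites in this neighbourhood is at most

$$Cm^\delta(1+mw^{-4/3})\,w^2\le Cm^{3/2-2\epsilon/9+\delta}\le m^{3/2-\epsilon/9}\tag{9}$$

We now sum over the labels of the selected blocks, then over the unselected blocks, and finally over the selected ones. The relevant neighbours of a selected block start within distance $4m$ of its own starting site, so they can be specified in at most $(Cm^2)^{11}\le m^{23}$ ways. Once they are specified, (7) applies to the selected block. The total is at most

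$$2^K\,m^{\kappa K}\,m^{(23-A')K/96}$$

Taking $A'$ large proves (8).

## IV. A SINGLE CHAIN

We measure the cost of imposing a square radius $Q$ by

$$F_N(Q)=-\ln P_N(R_g^2\le Q)-\ln P_N(R_g^2>Q)\tag{10}$$

One of the two terms is at most $\ln2$, so $F_N$ is essentially the cost of the less likely constraint.

*Free energy.* For every $\epsilon>0$, all large $N$, and every $Q$ for which both events in (10) are possible,

$$N^{-\epsilon}\left({Q^2\over N^3}+{N^3\over Q^2}\right)\le F_N(Q)\le N^{\epsilon}\left({Q^2\over N^3}+{N^3\over Q^2}\right)\tag{11}$$

Write $R=\sqrt Q$, $X=N^3/R^4$ and $Y=1/X$. We first suppose that $X$ or $Y$ lies in $[N^\epsilon,N^{1-\epsilon}]$.

i) *Cost of compression.* Take $m=\lceil N^{1+\epsilon/2}/X\rceil$ and $K=\lfloor N/2m\rfloor$. If $R_g\le R$, at least $3N/4$ monomers are within $2R$ of the center of mass. Some residue class of indices modulo $m$ contains at least $K+1$ of them.

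Cut the walk before each monomer of that class. This gives at most $3K$ pieces of at most $m$ monomers, among which $K$ are blocks starting in one disc of radius $2R$. The residue, the starting sites of all pieces and the labels of these $K$ blocks can be chosen in at most $m^{CK}$ ways.

For each choice, apply (8) with $\epsilon/10$, taking for $\Lambda$ the concentric disc of radius $2R+m^{3/4+\epsilon/10}$. Its hypothesis holds because

$$|\Lambda|\le C\left(R^2+m^{3/2+\epsilon/5}\right),\qquad Km^{3/2}\ge aR^2N^{\epsilon/4},\qquad K\ge aN^{\epsilon/2}$$

The other pieces weigh at most $m^\kappa$ each. With $A$ large, we obtain

$$P_N(R_g\le R)\le e^{-K}\le\exp(-N^{-\epsilon}X)\tag{12a}$$

ii) *Cost of stretching.* Take $m=\lceil N^{1+\epsilon/2}/Y\rceil$. Follow the walk, and end the current piece as soon as it has $m$ monomers or its diameter reaches $m^{3/4+\epsilon/10}$. A piece of the second kind is irregular and has at least $m^{3/4}$ monomers, so such pieces have negligible weight in $m$.

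If $R_g>R$, the number $j$ of pieces is at least $aRm^{-3/4-\epsilon/10}\ge a(N/m)N^{\epsilon/40}$. At least half of them are then of the second kind. Summing $C^jm^{\kappa j}m^{-Aj/2}$ over these $j$ gives

$$P_N(R_g>R)\le\exp(-N^{-\epsilon}Y)\tag{12b}$$

iii) *Trial configurations.* Consider a triangle of large odd side $s$, and paths inside it starting at the midpoint of its base. As in ref. (14), the boundary identity (A1) shows that the paths reaching the other two sides weigh at least $B_s$. Some port on these sides therefore receives a weight of at least $B_s/2s$.

Join a path ending at this port to the reversed mirror image of another such path. We call the result an *elbow*. It lies in a rhombus of side $s$, and connects the midpoints of two sides meeting at an obtuse corner. It turns by $120^\circ$, and left and right elbows are mirror images.

Elbows have total weight at least $as^{-5/2}$, diameter of order $s$, and at most $2s^2$ monomers. We keep those with the number $n_s$ of monomers which carries the most weight. They weigh at least $s^{-5}$. This is not negligible, so for any $\delta$ they include $\delta$-regular walks when $s$ is large. Hence

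$$n_s=s^{4/3+o(1)}\tag{13}$$

Alternating left and right elbows produces a *run*. Its rhombi are translates of one another and form a monotone staircase. The run thus lies on one side of the line through its entrance side, and on one side of the line through its exit side. Its junction points are spaced by $\sqrt3s/2$ along a straight axis, and it stays within $2s$ of the segment they span.

Now join runs of $\ell_i=10i+1$ elbows, $i=1,2,\dots$, each beginning and ending with a left elbow. Their axes form a triangular spiral. Consecutive runs lie on opposite sides of a line, so they do not meet.

To treat the other runs, trace the spiral backwards from axis $i$. In units of $3s/4$, the distance to the line of that axis changes successively by $+\ell_{i-1},-\ell_{i-2},0,+\ell_{i-4},-\ell_{i-5},0,\dots$ Every axis of index at most $i-2$ is therefore at distance at least $7.5s$ from that line. The whole path is thus self-avoiding, and its first $K$ elbows lie in a disc of radius $Cs\sqrt K$.

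For a prescribed $N$, take $K=\lceil N/n_s\rceil$ elbows, along either the spiral or a single run, and keep the first $N$ monomers. The discarded ends weigh at most $3n_s^\kappa$. The walks so obtained therefore weigh at least

$$s^{-5K}/(3n_s^\kappa)\tag{14}$$

For compression, use the spiral with $s\simeq(N/X)^{3/4}N^{-\epsilon/4}$. Then $K=XN^{\epsilon/3+o(1)}$ and $R_g\le Cs\sqrt K=RN^{-\epsilon/12+o(1)}$.

For stretching, use one run with $s\simeq(N/Y)^{3/4}N^{-\epsilon/4}$. Then $K=YN^{\epsilon/3+o(1)}$ and $R_g\ge asK=RN^{\epsilon/12+o(1)}$.

Dividing (14) by the total weight, which is at most $N^\kappa$, gives in the two respective cases

$$P_N(R_g\le R)\ge\exp(-N^\epsilon X),\qquad P_N(R_g>R)\ge\exp(-N^\epsilon Y)\tag{15}$$

iv) *Remaining values of $Q$.* Both probabilities in (10) are monotone in $Q$. Whenever both are positive, we have $\ln4\le F_N\le CN$ and $X,Y\le CN$. Thus (12) and (15), used at the ends of their ranges, give (11) for all remaining $Q$ with $3\epsilon$ in place of $\epsilon$. Since $\epsilon$ is arbitrary, (11) is proved.

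## V. SOLUTIONS OF CHAINS

Let $\Lambda$ be a large rhombus. Let $Z_\Lambda({\cal N},N)$ be the weight of unordered sets of ${\cal N}$ disjoint oriented walks in $\Lambda$, each of $N$ monomers. By the standard subadditivity argument$^{(15)}$, the limit

$$f(c)=-\lim{1\over|\Lambda|}\ln Z_\Lambda({\cal N},N),\qquad{\cal N}=\lceil c|\Lambda|/N\rceil$$

exists and is convex for $0<c<1$. The osmotic pressure is $\Pi=cf'-f$, where either one-sided derivative may be used. It is unaffected by the factor $x_c$ per monomer.

*Osmotic pressure.* For every $\epsilon>0$ there is $c_0>0$ such that, for all $c\le c_0$ and all $N\ge1$,

$$\max\left({c\over N},\,c^{3+\epsilon}\right)\le\Pi\le c^{-\epsilon}\left({c\over N}+c^3\right)\tag{16}$$

The two terms cross at the overlap concentration $c^*=N^{-1/2}$. In the proof, $\eta>0$ is small and fixed, $c$ is small depending only on $\eta$, and $\Lambda$ is large depending on $c$.

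i) *Upper bound on $Z_\Lambda$.* Put $m=\lceil c^{-2-\eta}\rceil$, and suppose that $N\ge m$ and $N{\cal N}\ge c|\Lambda|$. Cut each chain into blocks and a remainder. There are $K\ge N{\cal N}/2m$ blocks.

Enlarge $\Lambda$ by a margin $m$. The enlarged set has at most $2|\Lambda|\le4Km/c\le Km^{3/2-\eta/10}$ sites, so (8) applies. Since ${\cal N}\le K$, the starting sites of the chains can be chosen in at most $(e|\Lambda|/K)^K\le m^{2K}$ ways. The other starting sites and the remainders contribute at most $m^{CK}$. Taking $A$ large, we find

$$Z_\Lambda({\cal N},N)\le e^{-2K}\le\exp\left(-c^{2+2\eta}N{\cal N}\right)\tag{17}$$

ii) *Lower bound on $Z_\Lambda$.* Use the spiral with $s\simeq c^{-3/2+\eta/2}$, so that $n_s=c^{-2+2\eta/3+o(1)}$. For $n\le2c|\Lambda|$, its first $n$ monomers lie in a disc of area at most $Cs^2+c^{\eta/3+o(1)}|\Lambda|$, which fits in $\Lambda$. By (14), the walks of $n$ monomers in $\Lambda$ from a central site weigh at least

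$$a(c)\exp\left(-c^{2-\eta}n\right)\tag{18}$$

where $a(c)>0$ does not depend on $n$ or $\Lambda$. Take $n=N{\cal N}$ and cut such a walk into ${\cal N}$ chains. Each set of chains arises from at most $3^{\cal N}$ walks.

Set $g=f/c$. Using also the ideal gas bound $Z_\Lambda\le(|\Lambda|N^\kappa)^{\cal N}/{\cal N}!$, we have obtained

$$-{C\over N}\ln{N\over c}\le g(c)\le c^{2-\eta}+{\ln3\over N}\tag{19a}$$

$$g(c)\ge c^{2+2\eta}\qquad\hbox{if }N\ge c^{-2-\eta}\tag{19b}$$

iii) *The pressure.* Convexity of $f$ gives, for any other concentration $c'$,

$$\Pi(c)\left({1\over c'}-{1\over c}\right)\ge g(c)-g(c')\tag{20}$$

With $c'=2c$, (19a) yields $\Pi\le Cc^{3-\eta}+C(c/N)\ln(N/c)$. Treating $N\le c^{-2}$ and $N>c^{-2}$ separately, we see that the last term is at most $C\ln(1/c)\,(c/N+c^3)$. This proves the upper bound in (16).

Let $M_k$ be the number of ordered $k$-tuples of disjoint chains in $\Lambda$. The Loomis–Whitney inequality$^{(16)}$ gives $M_k^{k-1}\le M_{k-1}^k$, so $M_k^{1/k}$ is nonincreasing. In the limit, this says that $Ng(c)-\ln c$ is nondecreasing. Hence $\Pi=c^2g'\ge c/N$.

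If $N\le c^{-2-3\eta}$, this already gives $\Pi\ge c^{3+3\eta}$. For larger $N$, take $c'=c^{1+2\eta}$. Equation (19a), with $\eta/2$ in place of $\eta$, gives $g(c')\le3c^{2+3\eta}$. Then (19b) and (20) give $\Pi\ge{1\over2}c^{3+4\eta}$. This completes the proof of (16).

iv) *A supercritical chain.* Give each walk in $\Lambda$, with free ends and free length, the weight $(x_ce^t)^{|\gamma|}$, and let $\Xi$ be the sum of these weights. For every $\epsilon>0$ and all small $t>0$,

$$t^{3/2+\epsilon}\le{\ln\Xi\over|\Lambda|}\le t^{3/2-\epsilon},\qquad t^{1/2+\epsilon}\le{|\gamma|\over|\Lambda|}\le t^{1/2-\epsilon}\tag{21}$$

The first statement holds for large $\Lambda$, and the second with probability tending to 1 as $\Lambda$ grows.

Indeed, (18) with $c=t^{1/2+\eta}$ and $n=\lceil c|\Lambda|\rceil$ gives $\ln\Xi\ge{1\over2}t^{3/2+\eta}|\Lambda|$. Next, apply (17) with ${\cal N}=1$ and $c=t^{1/2-\eta}$. It shows that each length $n\ge t^{1/2-\eta}|\Lambda|$ contributes at most $e^{-tn}$ to $\Xi$. Finally, all lengths up to $n_0$ contribute at most $|\Lambda|^{1+\kappa}e^{tn_0}$. Taking $n_0=t^{1/2-\eta}|\Lambda|$, and then $n_0=t^{1/2+2\eta}|\Lambda|$, gives (21).

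## VI. CONCLUSION

In two dimensions, comparison of (11) with (1) gives

$$F_N(Q)=N^{-1+o(1)}\,F_{\rm Flory}(Q)^2\tag{22}$$

Each of the two Flory terms has the wrong exponent, but the same operation corrects both. Their balance, and hence $\nu=3/4$, is unchanged. The Flory free energy is too large by a factor $N^{1/2+o(1)}$ at its minimum, and has the right power of $N$ only for the globule and the rod. For solutions of long chains at low concentration, the mean-field pressure $c^2$ is replaced by $c^3$.

These results determine exponents and not prefactors. They rest on the statements i)–iv) of section II, which are quoted from recent preprints. They concern the honeycomb lattice. The continuous model of ref. (3) is expected to have the same exponents in $d=2$, but we have not proved this. The argument of section III uses planarity and does not extend to $d=3$.

## APPENDIX

We prove the trapping estimate (7). The walk is cut into bridges at its turning points, in the manner of Hammersley and Welsh$^{(17)}$. We show that a bridge in a small set has few irreducible pieces, and that many successive tall bridges with few pieces are unlikely.

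A stepped boundary like the one below is used in ref. (9). Avoidance estimates at turning points play a central part in refs. (10,11). We derive here the forms that we need.

i) *The boundary identity.* Take a finite union of triangles in the upper half-plane, possibly slit along some sides. Consider the paths from a port on its base up to their first boundary port, and let $\theta$ be their total turning angle. Then$^{(8,9)}$

$$\sum_\gamma x_c^{|\gamma|}e^{3i\theta/8}=1\tag{A1}$$

We recall the proof, to make clear that slits are allowed. Grow the path site by site, with a factor $x_ce^{\pm i\pi/8}$ at each turn. The sum is conserved, since $2x_c\cos(\pi/8)=1$. Stop at the boundary, or when the path is about to close a loop. The source is outside the loop, so the two directions around it have turning angles $\pm4\pi/3$, and their contributions cancel.

Our domains are simply connected, so $\theta$ depends only on the exit port. Let $T_L$ be the triangle of odd side $L$ whose base is centered at the source. In $T_L$, we have $\theta=\pm\pi$ on the base and $\theta=\pm\pi/3$ on the other sides, with the positive sign on the left. The paths returning to the base weigh at most ${\cal A}_L$. By (5) and the real part of (A1), the other paths weigh at least $B_L$, as was used in section IV.

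ii) *Renewal points in thin sets.* Let $b(z)$ be the weight of bridges ending at a port $z$ on line $h\ge1$. We claim that

$$b(z)\le C(B_h-B_{h+1})\tag{A2}$$

Take the first $h$ rows of $T_L$. Add the part of row $h+1$ which begins with the triangle above $z$ and extends to the right. The upper boundary now has one slanted step, with $\theta=\pi/3$, while its horizontal parts have $\theta=0$.

As $L\to\infty$, the weight reaching the two lateral sides tends to zero. Indeed, it is at most the corresponding weight for $h+1$ full rows, which tends to zero by (A1) and (5). In the same limit, the arches ending on the right weigh at most ${\cal A}_{h+1}/2$, those ending on the left weigh at least ${\cal A}_h/2$, and the step receives at least $x_cb(z)$. The imaginary part of (A1) gives

$$\sin(\pi/8)\,x_c\,b(z)\le{1\over2}\sin(3\pi/8)\,({\cal A}_{h+1}-{\cal A}_h)$$

With (5), this is (A2).

Let $\beta_j$ be the concatenation of the first $j$ terms of a sequence of independent irreducible bridges of law $p$. The probability of any value of $\beta_j$ equals its weight. The endpoints of the $\beta_j$ are the *renewal points*, and $b(z)$ is the probability that $z$ is one of them.

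Call a set of horizontal ports $w$-*thin* if at most $w$ lines contain more than $w$ of its ports. From any starting port, the mean number of renewal points in such a set is at most

$$2\sum_{h\le w}B_h+Cw\sum_{h>w}(B_h-B_{h+1})\le Cw^{3/4}$$

The first term accounts for the lines $h\le w$ and, by monotonicity of $B_h$, for the exceptional lines. Markov's inequality, iterated with the strong Markov property, gives

$${\rm Prob}(\hbox{at least }J\hbox{ renewal points lie in the set})\le C\exp(-aJw^{-3/4})\tag{A3}$$

We also need two consequences of (6). For large $r$ and $r_0$,

$${\rm Prob}(\beta_j\hbox{ has Euclidean height}\le r)\le C\exp(-ajr^{-3/4})\tag{A4}$$

$${\rm Prob}\Big(\max_{i\le j}D_i\le r_0,\ \sum_{i\le j}D_i\ge r\Big)\le Ce^{-r/r_0}\qquad\hbox{if }j\le r_0^{3/4}\tag{A5}$$

Both follow from the exponential Markov inequality. For (A5) one uses $\langle e^{D/r_0};D\le r_0\rangle_p\le1+Cr_0^{-3/4}$.

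iii) *Two bridges at a turning point.* Call two bridges from the same port *compatible* if they share only their first site, and at least one of them has no other site at the height of that one. Let $q_j$ be the probability that independent copies $\beta_j,\beta'_j$ are compatible, with $q_0=1$. We show that

$$U(J)=\sum_{j=0}^Jq_j=J^{o(1)}\tag{A6}$$

First slit $T_L$ along line $u\ge1$, from its left side to an interior vertex of the tiling. The lower face of the slit has $\theta=0$ and the upper face has $\theta=\pi$. The other angles are unchanged, so all terms in the real part of (A1) are positive. Keep only the paths ending on the upper face and the arches which stay below line $u$. Letting $L\to\infty$ and using (5), we get

$$\hbox{weight of the paths ending on the upper face}\le B_u/\cos(3\pi/8)\tag{A7}$$

The same bound holds for a slit from the right.

Fix $0<\eta<1$, and for large $j$ put

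$$k=\lfloor j^{1-\eta}\rfloor,\qquad r={j^{4/3}\over\ln^4j},\qquad r_0={r\over\ln^2j},\qquad w=\left\lfloor{k^{4/3}\over\ln^4j}\right\rfloor$$

Suppose that $\beta_j$ and $\beta'_j$ are compatible. Piece $i+1$ of either bridge is independent of the compatibility of the first $i$ pieces. Hence the case where one of the first $k$ pieces of either bridge has diameter above $r_0$ contributes at most $Cr_0^{-3/4}U(k)$ to $q_j$.

In the remaining case, the following hold outside an event of negligible probability:

- Both $\beta_k$ and $\beta'_k$ stay within distance $r$ of the source, by (A5).
- Both $\beta_j$ and $\beta'_j$ are higher than $r$, by (A4).
- Each of $\beta_k,\beta'_k$ has at most $k/8$ *close* renewal points. Here close means within $w$ of the leftmost or rightmost port that the other one meets on the same line. This follows from (A3), conditionally on the other bridge.

There are then at least $k^2/2$ pairs $1\le i,i'\le k$ for which the endpoints of $\beta_i$ and $\beta'_{i'}$ are not close and lie on different lines. Consider such a pair, and suppose that the endpoint $z$ of $\beta_i$ is the lower one.

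The bridge $\beta_j$ divides its strip into two parts. After its first site, $\beta'_k$ stays in one of them. Since $\beta_j$ meets the line of $z$ only at $z$, the bridge $\beta'_k$ meets that line on one side of $z$ only. It does so at distances greater than $w$, because $z$ is not close.

Follow $\beta'_{i'}$ backwards and then $\beta_i$ forwards. Reflect this path vertically and move its start to the source. It becomes a path counted in (A7), for some $u\le2r$. There are at least $w$ consecutive admissible positions for the tip of the slit, so $Cr/w$ slits on each line suffice for all these paths.

Each path arises from at most four ordered pairs of bridges, since before reflection their common site is its first or its last lowest site. The mean number of pairs $(i,i')$ producing such a path is therefore at most

$$C\,{r\over w}\sum_{u\le2r}B_u\le C\,{r^{7/4}\over w}$$

Dividing by $k^2/2$ and adding the other contributions gives

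$$q_j\le{C\ln^5j\over j}\left(U(k)+j^{10\eta/3}\right)\tag{A8}$$

Let $\zeta=\limsup\ln U(J)/\ln J$, which is at most 1. Summing (A8) gives $\zeta\le\max\big((1-\eta)\zeta,\,10\eta/3\big)$. Thus $\zeta\le10\eta/3$ for every $\eta$, which proves (A6).

iv) *Existence of turning points.* We now take $0<\epsilon<1$ and $S$ as in (7). Put

$$w=\lceil n^{3/4-\epsilon/2}\rceil,\qquad J=\lceil w^{3/4}\ln^2n\rceil,\qquad r=n^{3/4-\epsilon/4},\qquad r_0={r\over\ln^2n}$$

and fix a large integer $k$. We may suppose that the walk is $\delta$-regular, with $\delta=\epsilon/30$.

Measure height perpendicularly to one family of sides of the tiling. Let $\sigma_1$ be the first time at which the height is at least $r$ below its running maximum, and $\tau_1$ the first time at which that maximum was attained. Let $\sigma_2$ be the first later time at which the height is at least $r$ above its running minimum since $\sigma_1$, and $\tau_2$ the first time at which that minimum was attained. Continue alternately.

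The *leg* from $\tau_i$ to $\tau_{i+1}$ has height at least $r$. It stays between the heights of its ends, and reaches its final height only once. For $i\ge2$ both ends are interior local extrema of the walk, so the leg becomes a bridge when two half-edges are added. Consecutive legs, read from their common turning point, are compatible.

For at least one family of sides, the time $\sigma_{k+2}$ exists. Suppose otherwise, and use two families. The walk then splits into at most $2k+3$ time intervals, on each of which both heights stay within $r$ of monotone functions. Each such part is covered by $C(1+D/r)$ discs of radius $Cr$. Hence ${\cal C}(Cr)\le C_kn^{\epsilon/4+\delta}$. But (4) gives ${\cal C}(Cr)\ge an^{\epsilon/3-\delta}$, a contradiction for large $n$.

The walk therefore contains $k$ consecutive legs which are bridges. By symmetry we take the corresponding family of sides to be horizontal.

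v) *Weight of the legs.* The parts of a walk before and after a chosen subwalk weigh at most $Cn^{2\kappa}$ together. We may thus discard the walks which contain a subwalk from a family of uniformly negligible weight.

The horizontal ports of the triangles of $S$ number at most $w^2$, so they form a $w$-thin set. By (A3), we may suppose that each leg has fewer than $J$ irreducible pieces. By (A5), we may then suppose that each leg has a *large* piece, of diameter above $r_0$. The probability $p_0$ of a large piece satisfies

$$Jp_0\le CJr_0^{-3/4}\le Cn^{-3\epsilon/16}\ln^4n\tag{A9}$$

The *core* of a leg runs from its first large piece to its last. Cores have total weight at most $p_0+Jp_0^2\le2p_0$.

Between two consecutive cores are two compatible bridges, possibly empty, with $i,i'\le J$ pieces. These pairs have total weight at most

$$\sum_{i,i'\le J}q_{\min(i,i')}\le2(J+1)\,U(J)$$

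The parts of the legs before the first core and after the last one weigh at most $J+1$ each. Each turning site has been counted twice, which changes the weight by a constant factor per leg.

By (A6) and (A9), the remaining walks therefore weigh at most

$$Cn^{2\kappa}(J+1)\,\big[C\,J\,U(J)\,p_0\big]^k\le n^{2\kappa+1-k\epsilon/6}$$

for large $n$. Since $k$ is arbitrary, this proves (7).
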